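\documentclass[letterpaper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{hyperref}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newcommand{\R}{\mathbb R}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Y}{\mathcal Y}
\newcommand{\e}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[1]{\langle#1\rangle}
\newcommand{\fl}{\lfloor i/2\rfloor}
\newcommand{\trb}{\tfrac{2}{\sqrt\beta}}
\DeclareMathOperator{\E}{\mathbf E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the soft edge limit\\ for spiked random matrices}
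\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Up to and throughout the critical window of the Baik--Ben Arous--P\'ech\'e
transition, the top eigenvalues of a rank one spiked Wishart or $\beta$-Laguerre
matrix converge to those of the stochastic Airy operator, with a boundary
condition set by the spike. We give a short, self-contained proof of this theorem
of Bloemendal and Vir\'ag, for all $\beta>0$, all dimension ratios, and jointly
over spikes. It rests on an identity: the singular value problem for the
bidiagonal model is exactly a Sturm--Liouville form restricted to piecewise
linear functions on a suitable mesh. The spike becomes a nonrandom boundary term,
and the randomness is carried by one random walk with independent increments.
Donsker's theorem, a fourth moment bound and the min-max principle complete the
argument. The theorem for shifted mean Gaussian ensembles follows as a corollary.
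\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Principal components analysis looks for structure in a population through the top
eigenvalues of a sample covariance matrix. Let $X$ be a $p\times n$ \textbf{data
matrix} whose columns are independent centred Gaussian vectors with covariance
$\Sigma$, and put $S=XX^\dag$. When $n$ and $p$ are both large, the eigenvalues
of $S$ are spread out even in the \textbf{null case} $\Sigma=I$. They fill an
interval whose right end is near $(\sqrt n+\sqrt p)^2$ \citep{MP}, and the
largest has Tracy--Widom fluctuations about this \textbf{soft edge}
\citep{Jo,J1}.

The simplest alternative to the null case is the rank one \textbf{spiked model}
$\Sigma=\diag(\ell,1,\dots,1)$ of \citet{J1}. For complex data, \citet{BBP} found
that the top eigenvalue leaves the edge as $\ell$ passes $1+\sqrt{p/n}$, and that
new limit laws appear in a narrow \textbf{critical window} around this value.
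They conjectured the same picture for real data. \citet{BV} (\textbf{BV}) proved
the rank one conjecture, together with its analogue for every $\beta>0$ and with
no condition on $p/n$. Their proof extends the stochastic operator method
proposed by \citet{ES} and carried out in the null case by \citet{RRV}
(\textbf{RRV}); see \citet{V} for a survey.

Other approaches have since been developed. \citet{Mo} treated the largest
eigenvalue in the real case by asymptotic analysis of exact formulas. The
semigroup method of \citet{GS} was extended to spiked ensembles by \citet{GLS}
and \citet{GL}, using strong approximations of local times. In the null case,
\citet{LVX} and \citet{Kwak} obtain Hilbert--Schmidt convergence of inverses,
which is a finer statement and takes considerably more work. To our knowledge,
the argument of BV, with the parts of RRV that it invokes, has remained the most
direct route to the full theorem. Here we give a simpler one.

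We first describe the models. Let $Z$ be a $p\times n$ matrix of independent
standard real, complex or quaternion Gaussians, normalized by
$\E\abs{Z_{jk}}^2=1$, and set $\beta=1,2,4$ accordingly. With $X=\Sigma^{1/2}Z$
and $\Sigma=\diag(\ell,1,\dots,1)$, we call $S=XX^\dag$ an \textbf{$\ell$-spiked
Wishart matrix}. Write
\begin{equation}\label{notation}
N=n\wedge p,\quad \sigma=\sqrt n+\sqrt p,\quad
m=\bigl(n^{-1/2}+p^{-1/2}\bigr)^{-2/3},\quad
\alpha_i=\begin{cases}\sqrt n&i\text{ odd},\\ \sqrt p&i\text{ even}.\end{cases}
\end{equation}
As we recall in Section~\ref{s.bidiag}, $X$ has the same nonzero singular values
as the $(N+1)\times N$ bidiagonal matrix
\begin{equation}\label{W}
W=\begin{bmatrix}
\sqrt\ell\,c_1\\
c_2&c_3\\
&c_4&\ddots\\
&&\ddots&c_{2N-1}\\
&&&c_{2N}
\end{bmatrix},
\end{equation}
in which the $c_i\ge0$ are independent and
\begin{equation}\label{chi}
\beta c_i^2\ \text{ is chi-squared with }\ \beta\bigl(\alpha_i^2-\fl\bigr)\
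\text{ degrees of freedom}.
\end{equation}
(Zero degrees of freedom means $c_i=0$.) For any $\beta>0$, the matrix
$S=W^\dag W$ is the \textbf{$\ell$-spiked $\beta$-Laguerre ensemble}; the case
$\ell=1$ is due to \citet{DE}. Using the same $Z$, or the same $c_i$, for every
$\ell$ gives the \textbf{natural coupling} over spikes.

The limit is the \textbf{stochastic Airy operator}
\[
\Hc_{\beta,w}=-\frac{d^2}{dx^2}+x+\trb b'(x)\quad\text{on }\R_+,
\qquad f'(0)=wf(0),
\]
where $b$ is a standard Brownian motion and $w=\infty$ stands for the Dirichlet
condition $f(0)=0$. It is defined by its quadratic form in Section~\ref{s.form},
where we also show that its spectrum is almost surely a sequence of simple
eigenvalues $\Lambda_0<\Lambda_1<\cdots$. The operators for different $w$ are
coupled by using the same $b$.

\begin{theorem}[BV, Theorem 1.1]\label{t.W}
Let $S$ be an $\ell_{n,p}$-spiked Wishart matrix with $\beta=1,2,4$, or an
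$\ell_{n,p}$-spiked $\beta$-Laguerre matrix with $\beta>0$, and let
$\lambda_1>\dots>\lambda_N$ be its nonzero eigenvalues. Let $n\wedge p\to\infty$
in any manner, and assume that the spikes $\ell_{n,p}>0$ satisfy
\begin{equation}\label{spike}
m\Bigl(1-\sqrt{n/p}\,(\ell_{n,p}-1)\Bigr)\to w\in(-\infty,\infty].
\end{equation}
Then
\[
\frac{m^2}{\sqrt{np}}\Bigl(\lambda_k-(\sqrt n+\sqrt p)^2\Bigr)
\Rightarrow-\Lambda_{k-1},\qquad k=1,2,\dots,
\]
where the $\Lambda_k$ are the eigenvalues of $\Hc_{\beta,w}$. The finite
dimensional distributions converge jointly in $k$ and, under the natural
couplings, jointly over all choices of $\{\ell_{n,p}\}$ and $w$ that
obey~\eqref{spike}.
\end{theorem}

\begin{remark}
The corresponding eigenvectors of $W^\dag W$ converge too; see
Remark~\ref{r.vec}. We do not revisit the diffusion, PDE and Painlev\'e
descriptions of the limit laws in BV, which play no part in the convergence.
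\end{remark}

BV and RRV embed $W^\dag W$ into $L^2$ by step functions. Since these lie outside
the domain of the limiting form, the continuum theory has to be repeated for
difference operators. One needs a discrete Sobolev norm, a discrete form bound, a
discrete compactness lemma and a proof that the discrete forms converge. These in
turn require a splitting of the diagonal and off-diagonal entries into growing
and oscillating parts, with uniform bounds that must be checked for sums and
products of chi variables.

We work with the singular values of $W$, and place the entry $c_i$ on an interval
of length $\sqrt m/\alpha_i$. On functions that are linear on each interval, the
matrix form is then \emph{equal} to
\[
\int\bigl(\rho f'^2+qf^2\bigr)dx+w_\nu f(0)^2,
\]
with explicit step functions $\rho,q$ and a nonrandom number $w_\nu$
(Lemma~\ref{l.id}). This identity is the new ingredient, and it removes the steps
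just listed. The matrices and the limit now live on one function space, so a
single integration by parts controls the noise for all of them. The far end of
the matrix, where the continuum approximation fails, needs no separate estimate:
$\rho\ge\frac13$ always, and the error in $q$ is a square with the favourable
sign. Theorem~\ref{t.W} is thereby reduced to a deterministic statement
(Theorem~\ref{t.conv}) whose only hypothesis on the $c_i$ is that one random walk
converges. That hypothesis is checked in Section~\ref{s.3} from two moments of
the chi-squared law.

Several ideas are borrowed. The weighted Sobolev space, the control of noise by
its oscillation on unit intervals, the use of Skorokhod's representation, and the
plan of proving one eigenvalue inequality by test functions and the other by
compactness all come from RRV. That the spike turns into a boundary condition is
the discovery of BV. The zero-diagonal linearization of a bidiagonal matrix is
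due to \citet{GK}. It was applied to the Laguerre ensemble by \citet{JV} in the
bulk, and by \citet{BGHK}, who use its quadratic form at the edge to prove tail
bounds. Piecewise linear trial functions are those of the finite element method
\citep{Courant}. No convergence theorem or estimate from these works is assumed
below.

Because Theorem~\ref{t.W} allows $n$ to be arbitrarily large compared with $p$,
it contains the corresponding result for additive perturbations. Let $G_p^\mu$ be
the $p\times p$ symmetric tridiagonal matrix with diagonal entries
$\sqrt{2/\beta}\,g_j+\mu\sqrt p\,\mathbf 1_{j=1}$ and off-diagonal entries
$\chi_{\beta(p-j)}/\sqrt\beta$. Here the $g_j$ are standard Gaussians, the
$\chi$'s are chi variables with the indicated parameters, and all are
independent. For $\beta=1,2,4$ this is the tridiagonal form of a \textbf{Gaussian
orthogonal, unitary or symplectic matrix} whose entries have all been shifted by
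$\mu/\sqrt p$. Indeed, by invariance the shift may be moved to the $(1,1)$ entry,
where it commutes with the reduction of \citet{Trotter}.

\begin{theorem}[BV, Theorem 1.5]\label{t.G}
Let $\beta>0$ and suppose $p^{1/3}(1-\mu_p)\to w\in(-\infty,\infty]$. Then the
eigenvalues $\lambda_1>\lambda_2>\cdots$ of $G_p^{\mu_p}$ satisfy
$p^{1/6}(\lambda_k-2\sqrt p)\Rightarrow-\Lambda_{k-1}$, jointly in $k$ and over
all such $\{\mu_p\}$ and $w$.
\end{theorem}

\section{The limit of a spiked bidiagonal matrix}\label{s.2}

Nothing in this section is random. We consider a sequence of matrices~\eqref{W},
indexed by $\nu$, with arbitrary entries $c_i\ge0$ and spikes $\ell>0$, and with
$N\to\infty$. The index is omitted from $n,p,\ell,c_i$ and the
quantities~\eqref{notation}. It is convenient to have one more number
$c_{2N+1}\ge0$, which does not appear in $W$. Note that
\begin{equation}\label{m}
m^{3/2}=\sqrt{np}/\sigma,\qquad N/4\le m^3\le N;
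\end{equation}
in particular $m\to\infty$, and we assume $m\ge1$.

We write $\norm\cdot$ for the norm of $L^2(\R_+)$. Let $L^*$ be the Hilbert space
of locally absolutely continuous $f:\R_+\to\R$ with
\[
\norm f_*^2=\int_0^\infty\bigl(f'^2+(1+x)f^2\bigr)dx<\infty.
\]
It embeds compactly in $L^2$, by the Arzel\`a--Ascoli theorem on $[0,L]$ and the
bound $\int_L^\infty f^2\le\norm f_*^2/L$. Integrating $(f^2)'$ gives
\begin{equation}\label{trace}
f(0)^2\le2\norm f\norm{f'}\le\norm f_*^2.
\end{equation}

\subsection{Linearization and embedding}

Let $T$ be the symmetric tridiagonal matrix of size $2N+1$ with zero diagonal and
off-diagonal entries $\sqrt\ell\,c_1,c_2,\dots,c_{2N}$. Index its coordinates by
$0,\dots,2N$. Listing the even coordinates before the odd ones turns $T$ into
$\bigl[\begin{smallmatrix}0&W\\W^\dag&0\end{smallmatrix}\bigr]$. Its $N$ largest
eigenvalues are therefore $\sqrt{\lambda_1},\dots,\sqrt{\lambda_N}$, where
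$\lambda_1\ge\dots\ge\lambda_N$ are the eigenvalues of $W^\dag W$.

Starting from $x_0=0$, lay down consecutive intervals
\[
I_i=[x_{i-1},x_i)\quad\text{of length}\quad h_i=\sqrt m/\alpha_i,
\qquad i=1,\dots,2N+1.
\]
The definition of $m$ says exactly that $h_i+h_{i+1}=1/m$. Thus $x_{2j}=j/m$, and
the intervals cover $[0,N/m]$, whose length tends to infinity. Let
$V_\nu\subset L^*$ consist of the continuous functions that are linear on each
$I_i$ and vanish from $x_{2N+1}$ on. We identify $f\in V_\nu$ with the vector
\[
z=\bigl(f(x_0)/\sqrt\ell,\ f(x_1),\ \dots,\ f(x_{2N})\bigr)\in\R^{2N+1}
\]
and define two quadratic forms on $V_\nu$:
\[
Q_\nu(f)=\frac{\ip{z,(\sigma-T)z}}{\sqrt m},\qquad
M_\nu(f)=\frac{\abs z^2}{2m}.
\]
The eigenvalues $\Lambda_{\nu,0}\le\Lambda_{\nu,1}\le\cdots$ of $Q_\nu$ relative
to $M_\nu$ are those of $2\sqrt m\,(\sigma-T)$, so
\begin{equation}\label{eigs}
\Lambda_{\nu,k-1}=2\sqrt m\,\bigl(\sigma-\sqrt{\lambda_k}\bigr),
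\qquad 1\le k\le N.
\end{equation}

\begin{lemma}\label{l.id}
For every $f\in V_\nu$,
\[
Q_\nu(f)=\int\bigl(\rho_\nu f'^2+q_\nu f^2\bigr)dx+w_\nu f(0)^2,
\]
where $w_\nu=(\sigma/\ell-\sqrt n)/\sqrt m$ and, on $I_i$,
\[
\rho_\nu=\frac{\alpha_i+2c_i}{3\alpha_i},\qquad
q_\nu=\frac{2\alpha_i(\alpha_i-c_i)}m.
\]
\end{lemma}

\begin{proof}
Since $\alpha_i+\alpha_{i+1}=\sigma$ and $f(x_{2N+1})=0$,
\[
\ip{z,(\sigma-T)z}=(\sigma/\ell-\sqrt n)f(0)^2+\sum_{i=1}^{2N+1}
\Bigl(\alpha_i\bigl(f(x_{i-1})^2+f(x_i)^2\bigr)-2c_if(x_{i-1})f(x_i)\Bigr).
\]
If $s,t$ are the values of $f$ at the ends of $I_i$, the $i$th summand is
\[
\frac{\alpha_i+2c_i}3\,(s-t)^2+2(\alpha_i-c_i)\,\frac{s^2+st+t^2}3.
\]
As $f$ is linear on $I_i$, we have $(s-t)^2=h_i\int_{I_i}f'^2$ and
$(s^2+st+t^2)/3=h_i^{-1}\int_{I_i}f^2$. Now divide by $\sqrt m$.
\end{proof}

To separate the noise from the drift, let $y_\nu$ be the continuous path that
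starts at $0$, is linear on each $I_i$ with increment
\begin{equation}\label{Delta}
\Delta_i=\frac{\alpha_i^2-\fl-c_i^2}{\alpha_i\sqrt m},
\end{equation}
and is constant from $x_{2N+1}$ on. The identity
$2\alpha(\alpha-c)=\alpha^2-c^2+(\alpha-c)^2$ gives
\[
q_\nu=d_\nu+y_\nu'+r_\nu,\qquad\text{where}\quad d_\nu=\frac\fl m
\quad\text{and}\quad r_\nu=\frac{(\alpha_i-c_i)^2}m\quad\text{on }I_i.
\]
On all the intervals, whatever the $c_i$ may be,
\begin{equation}\label{signs}
\rho_\nu\ge\tfrac13,\qquad r_\nu\ge0,\qquad \abs{d_\nu(x)-x}\le1/m.
\end{equation}

\begin{lemma}\label{l.local}
If $y_\nu$ converges locally uniformly, then $r_\nu\to0$ and $\rho_\nu\to1$
locally uniformly.
\end{lemma}

\begin{proof}
Since $c_i\ge0$ we have
$\abs{\alpha_i-c_i}\le\abs{\alpha_i^2-c_i^2}/\alpha_i$. Hence, on $I_i$,
\[
\sqrt{r_\nu}\le\abs{\Delta_i+h_id_\nu},\qquad
\abs{\rho_\nu-1}=\tfrac23h_i\sqrt{r_\nu}.
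\]
On a bounded set, $h_id_\nu=O(1/m)$, and $\max\abs{\Delta_i}\to0$ because the
limit of $y_\nu$ is continuous.
\end{proof}

The form $M_\nu$ is a Riemann sum for $\norm f^2$. To state the error, put
\[
[f]_\nu^2=\norm f_*^2+w_\nu^+f(0)^2,\qquad w_\nu^+=\max(w_\nu,0).
\]

\begin{lemma}\label{l.mass}
For $f\in V_\nu$ we have $\bigl|M_\nu(f)-\norm f^2\bigr|\le\frac2m[f]_\nu^2$.
\end{lemma}

\begin{proof}
The cell $J=[j/m,(j+1)/m)$ contains the two nodes $x_{2j}$ and $x_{2j+1}$, and
each satisfies $\abs{f(x_i)^2/m-\int_Jf^2}\le m^{-1}\int_J2\abs{ff'}$. Averaging
over the two nodes and summing over cells shows that
$(2m)^{-1}\sum_if(x_i)^2$ is within $\norm f_*^2/m$ of $\norm f^2$. This sum
differs from $M_\nu(f)$ by $(1/\ell-1)f(0)^2/(2m)$. Since $\sqrt m\le\sigma$,
\[
-1\le1/\ell-1=(\sqrt m\,w_\nu-\sqrt p)/\sigma\le w_\nu^+,
\]
and \eqref{trace} finishes the proof.
\end{proof}

\subsection{Limiting form and min-max characterization}\label{s.form}

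For a continuous path $y$ with $y(0)=0$, set
\[
\xi_j(y)=\max_{j\le x\le j+1}\abs{y(x)-y(j)},\qquad
\norm y_\Y=\sup_{j\ge0}\frac{\xi_j(y)}{\sqrt{1+j}}.
\]
Let $\Y$ be the space of such paths with $\xi_j(y)=o(\sqrt j)$, under this norm.
Convergence in $\Y$ implies locally uniform convergence. Stopping a path at a
large integer time and then interpolating shows that the eventually constant
polygonal paths are dense, so $\Y$ is separable.

For $y\in\Y$ and $f\in L^*$ define $\int f^2dy$ by integrating by parts on unit
intervals:
\[
\int f^2dy=\sum_{j\ge0}\biggl(\bigl(y(j+1)-y(j)\bigr)f(j+1)^2
-\int_j^{j+1}(f^2)'\bigl(y-y(j)\bigr)dx\biggr).
\]
This equals $\int f^2y'\,dx$ if $y$ is Lipschitz, and $-\int(f^2)'y\,dx$ if $f$
has compact support.

\begin{lemma}\label{l.noise}
The series converges absolutely, and
$\bigl|\int f^2dy\bigr|\le3\norm y_\Y\norm f_*^2$.
\end{lemma}

\begin{proof}
Since $f(j+1)^2\le\int_j^{j+1}(f^2+2\abs{ff'})$, the $j$th term is at most
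$\xi_j(y)\int_j^{j+1}(f^2+4\abs{ff'})$ in absolute value. With $s=\sqrt{1+j}$ we
have $\xi_j(y)\le s\norm y_\Y$ and, for $x\ge j$,
\[
s\bigl(f^2+4\abs{ff'}\bigr)\le2f'^2+3s^2f^2\le3\bigl(f'^2+(1+x)f^2\bigr).\qedhere
\]
\end{proof}

\begin{corollary}\label{c.noise}
Let $y_\nu\to y$ in $\Y$.
\begin{enumerate}
\item[(i)] Given $\e>0$, there is a constant $C$ such that, for all large $\nu$
and all $f\in L^*$,
\[
\Bigl|\int f^2dy_\nu\Bigr|+f(0)^2\le\e\norm f_*^2+C\norm f^2.
\]
\item[(ii)] If $f_\nu$ is bounded in $L^*$ and converges in $L^2$ to $f\in L^*$,
then $\int f_\nu^2dy_\nu\to\int f^2dy$ and $f_\nu(0)\to f(0)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Given $\delta>0$, choose a Lipschitz path $g$ with $\norm{y-g}_\Y<\delta$. For
large $\nu$, Lemma~\ref{l.noise} puts both $\int f^2dy_\nu$ and $\int f^2dy$
within $3\delta\norm f_*^2$ of $\int f^2g'\,dx$, for every $f\in L^*$. The latter
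is a bounded quadratic form on $L^2$. As $\delta$ is arbitrary, both claims about
the integrals follow. For the boundary values, apply the first inequality
of~\eqref{trace} to $f$ and to $f_\nu-f$.
\end{proof}

For $w<\infty$ put $L^*_w=L^*$, and let a \textbf{test function} be a smooth
function with compact support in $[0,\infty)$. For $w=\infty$ put
$L^*_w=\{f\in L^*:f(0)=0\}$, and require the support to lie in $(0,\infty)$. In
either case, cutting off and mollifying shows that test functions are dense in
$L^*_w$. Define
\[
\Hc_{y,w}(f)=\int\bigl(f'^2+xf^2\bigr)dx+\int f^2dy+wf(0)^2,\qquad f\in L^*_w,
\]
with the last term omitted if $w=\infty$. The operator $\Hc_{\beta,w}$ is the one
associated with this form when $y=\trb b$, a path that lies in $\Y$ almost surely
(Lemma~\ref{l.walk}). This agrees with the definition in BV, as the two forms are
continuous on $L^*_w$ and coincide on test functions.

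\begin{proposition}\label{p.var}
For $y\in\Y$ and $w\in(-\infty,\infty]$, the form $\Hc_{y,w}$ defines a
self-adjoint operator whose spectrum consists of simple eigenvalues
$\Lambda_0<\Lambda_1<\cdots$, given by
\begin{equation}\label{minmax}
\Lambda_k=\inf_{\dim E=k+1}\ \max_{f\in E,\ \norm f=1}\Hc_{y,w}(f).
\end{equation}
Here $E$ may range over subspaces of $L^*_w$, or only over spaces of test
functions.
\end{proposition}

\begin{proof}
By Corollary~\ref{c.noise}(i) with a constant sequence,
$\Hc_{y,w}(f)+C\norm f^2$ is comparable to $\norm f_*^2$ for large $C$. The form
is thus densely defined, closed and bounded below, and its domain embeds
compactly in $L^2$. Any such form defines a self-adjoint operator with discrete
spectrum, whose eigenvalues are given by the min-max formula over any form core
\citep[Chapter~4]{Davies}.

For simplicity of the eigenvalues we use the quasi-derivative, as in \citet{SS}.
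Let $f$ be an eigenfunction with eigenvalue $\Lambda$, and put $Y=x^2/2+y$ and
$g=f'-Yf$. Tested against $\ph$, the eigenvalue equation reads
\[
\int\ph'g=\int\ph\,(Yf'+\Lambda f)-w\ph(0)f(0),
\]
again without the last term if $w=\infty$. So $g$ has a locally absolutely
continuous version, and
\[
f'=Yf+g,\qquad g'=-(Y^2+\Lambda)f-Yg,
\]
with $g(0)=wf(0)$, or $f(0)=0$ if $w=\infty$. This linear system has continuous
coefficients and its initial value is confined to a line. The eigenspace is
therefore one-dimensional.
\end{proof}

By Lemma~\ref{l.noise}, \eqref{minmax} expresses $\Lambda_k$ as an infimum of
continuous functions of $y\in\Y$, so it is Borel measurable.

\subsection{Statement}

\begin{theorem}\label{t.conv}
Suppose that $y_\nu\to y$ in $\Y$ and $w_\nu\to w\in(-\infty,\infty]$. Then, for
each $k\ge0$, $\Lambda_{\nu,k}$ converges to the eigenvalue $\Lambda_k$ of
$\Hc_{y,w}$.
\end{theorem}

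These hypotheses are in force for the rest of the section.

\subsection{Tightness}

Lemma~\ref{l.id} and \eqref{signs} give, for $f\in V_\nu$,
\begin{equation}\label{lower}
Q_\nu(f)\ge\int\bigl(\rho_\nu f'^2+xf^2\bigr)dx-\frac{\norm f^2}m
+\int f^2dy_\nu+w_\nu f(0)^2.
\end{equation}
We have $\rho_\nu\ge\frac13$, and the $w_\nu$ are bounded below. So
Corollary~\ref{c.noise}(i) yields a constant $C$ with
$Q_\nu(f)\ge\frac14[f]_\nu^2-C\norm f^2$ for all large $\nu$. By
Lemma~\ref{l.mass}, it follows that for all large $\nu$,
\begin{equation}\label{tight}
[f]_\nu^2\le5\bigl(Q_\nu(f)+CM_\nu(f)\bigr),\qquad f\in V_\nu.
\end{equation}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{t.conv}]
\emph{Upper bound.} For a test function $\ph$ and large $\nu$, let
$\ph_\nu\in V_\nu$ agree with $\ph$ at the nodes. Then $\ph_\nu(0)=\ph(0)$, the
supports stay in a bounded set, and $\ph_\nu\to\ph$ and $\ph_\nu'\to\ph'$
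uniformly (the latter away from the nodes). By Lemma~\ref{l.id},
\[
Q_\nu(\ph_\nu)=\int\bigl(\rho_\nu\ph_\nu'^2+(d_\nu+r_\nu)\ph_\nu^2\bigr)dx
+\int\ph_\nu^2dy_\nu+w_\nu\ph(0)^2.
\]
This tends to $\Hc_{y,w}(\ph)$ by \eqref{signs}, Lemma~\ref{l.local} and
Corollary~\ref{c.noise}(ii); if $w=\infty$, the last term is zero. Also
$M_\nu(\ph_\nu)\to\norm\ph^2$ by Lemma~\ref{l.mass}.

Let $E$ be a $(k+1)$-dimensional space of test functions. Both limits are limits
of quadratic forms in $\ph\in E$, so they hold uniformly on its unit sphere. In
particular $\ph\mapsto\ph_\nu$ is injective on $E$ for large $\nu$. Using the
image of $E$ in the min-max formula for $\Lambda_{\nu,k}$, and then taking the
infimum over $E$, we get $\limsup\Lambda_{\nu,k}\le\Lambda_k$.

\medskip\noindent\emph{Lower bound.} Pass to a subsequence along which
$\Lambda_{\nu,k}$ tends to its lower limit $\underline\Lambda$. Let
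$\psi_{\nu,0},\dots,\psi_{\nu,k}\in V_\nu$ be $M_\nu$-orthonormal eigenvectors
for $\Lambda_{\nu,0},\dots,\Lambda_{\nu,k}$. By \eqref{tight} and the upper
bound, $[\psi_{\nu,j}]_\nu$ is bounded. Along a further subsequence, each
$\psi_{\nu,j}$ therefore converges to some $\psi_j$, weakly in $L^*$ and strongly
in $L^2$.

For a unit vector $a\in\R^{k+1}$, put $f_\nu=\sum a_j\psi_{\nu,j}$ and
$f=\sum a_j\psi_j$. Then $M_\nu(f_\nu)=1$, so $\norm f=1$ by Lemma~\ref{l.mass}.
Hence the $\psi_j$ are orthonormal. If $w=\infty$, the boundedness of
$w_\nu f_\nu(0)^2$ forces $f(0)=0$, so $f\in L^*_w$ in every case.

Now apply \eqref{lower} to $f_\nu$. Since $\rho_\nu\to1$ uniformly on $[0,L]$,
weak lower semicontinuity gives
\[
\liminf\int\bigl(\rho_\nu f_\nu'^2+xf_\nu^2\bigr)dx
\ge\int_0^L\bigl(f'^2+xf^2\bigr)dx
\]
for every $L$, and hence for $L=\infty$. By Corollary~\ref{c.noise}(ii) the noise
term converges, as does the boundary term if $w<\infty$. If $w=\infty$, the
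boundary term is eventually nonnegative. Thus
\begin{equation}\label{liminf}
\Hc_{y,w}(f)\le\liminf Q_\nu(f_\nu)
=\liminf\sum_ja_j^2\Lambda_{\nu,j}\le\underline\Lambda.
\end{equation}
This holds for every unit vector $f$ in the span of $\psi_0,\dots,\psi_k$, so
$\Lambda_k\le\underline\Lambda$ by~\eqref{minmax}.
\end{proof}

\begin{remark}\label{r.vec}
Once the theorem is known, \eqref{liminf} shows that any subsequential limits
$\psi_j$ are orthonormal and satisfy $\Hc_{y,w}(\psi_j)\le\Lambda_j$. By
induction and simplicity, $\psi_j$ is the normalized eigenfunction for
$\Lambda_j$, up to sign. The eigenvector of $W^\dag W$ for $\lambda_{j+1}$ is the
list of values of $\psi_{\nu,j}$ at the odd nodes. Drawn as a step function with
steps of width $1/m$, it lies within $\norm{\psi_{\nu,j}'}/m$ of $\psi_{\nu,j}$
in $L^2$. Up to sign, it therefore converges to the same eigenfunction.
\end{remark}

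\section{Application to Wishart and Gaussian ensembles}\label{s.3}

It remains to reduce the Wishart matrices to the form~\eqref{W} and to check the
two hypotheses of Theorem~\ref{t.conv}.

\subsection{Bidiagonalization}\label{s.bidiag}

We recall the Householder reduction \citep{Silverstein,DE}, ordered as in BV so
that it respects the spike. Unitary matrices are taken over the real, complex or
quaternion numbers as appropriate.

Multiply $Z$ on the right by a unitary matrix, depending only on the first row,
that turns this row into $(c_1,0,\dots,0)$ with $c_1\ge0$. By invariance, the
other rows are still standard Gaussian and independent of $c_1$. Next multiply on
the left by a unitary matrix, acting on rows $2,\dots,p$ and depending only on
the first column, that turns this column into $(c_1,c_2,0,\dots,0)^\dag$ with
$c_2\ge0$. The numbers $c_1$ and $c_2$ are the lengths of independent Gaussian
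vectors with $n$ and $p-1$ entries. The lower right $(p-1)\times(n-1)$ block is
standard Gaussian and independent of both, so we may repeat the procedure on it.

After $N$ rounds we have unitary matrices $U,U'$ such that $UZU'$ is, apart from
zero rows and columns, the matrix~\eqref{W} with $\ell=1$ and independent entries
distributed as in~\eqref{chi}. Since $U$ acts only on rows $2,\dots,p$, it
commutes with $\Sigma^{1/2}$. So $UXU'=\Sigma^{1/2}UZU'$ is the matrix~\eqref{W},
simultaneously for all $\ell$. It is thus enough to prove Theorem~\ref{t.W} for
the $\beta$-Laguerre ensemble.

\subsection{Scaling limit}

Fix $\beta>0$ and any sequence of pairs $(n,p)$, indexed by $\nu$, with
$N\to\infty$. Let $c_1,\dots,c_{2N+1}$ be independent with laws~\eqref{chi}. In
this subsection $C$ denotes constants that depend only on $\beta$.

\begin{lemma}\label{l.walk}
The path $\trb b$ lies in $\Y$ almost surely, and $y_\nu\Rightarrow\trb b$ in
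$\Y$.
\end{lemma}

\begin{proof}
A chi-squared variable with $\kappa$ degrees of freedom has mean $\kappa$,
variance $2\kappa$ and fourth central moment $12\kappa(\kappa+4)$. The
increments~\eqref{Delta} are therefore independent and centred, with
\begin{equation}\label{moments}
\E\Delta_i^2=\frac2{\beta m}\Bigl(1-\frac\fl{\alpha_i^2}\Bigr),\qquad
\E\Delta_i^4\le\frac C{m^2}.
\end{equation}

We use Donsker's theorem in its form for triangular arrays \citep{Prokhorov}.
Consider polygonal paths from the origin with independent centred increments and
mesh tending to zero. Suppose that, on each bounded interval, the variance at a
vertex $x$ is $s^2x+o(1)$ uniformly, and the sum of the fourth moments of the
increments tends to zero. Then the paths converge in law to $sb$, locally
uniformly.

In our case, if $x_i\le L$ then $\fl\le Lm$, while $\alpha_i^2\ge m^3$
by~\eqref{m} and $i=2mx_i+O(1)$. So \eqref{moments} gives
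$\Var y_\nu(x_i)=4x_i/\beta+o(1)$ uniformly, and the fourth moments sum to
$O(L/m)$. Thus $y_\nu\Rightarrow y=\trb b$ locally uniformly.

To pass to the norm of $\Y$, note that at most $6m$ of the intervals $I_i$ meet
$[j,j+1]$. The oscillation $\xi_j(y_\nu)$ is at most twice the largest absolute
partial sum of the corresponding $\Delta_i$. By Doob's inequality
and~\eqref{moments},
\[
\E\xi_j(y_\nu)^4\le C\,\E\Bigl(\sum\Delta_i\Bigr)^4
\le C\Bigl(\sum\E\Delta_i^4+3\bigl({\textstyle\sum}\E\Delta_i^2\bigr)^2\Bigr)\le C,
\]
uniformly in $j$ and $\nu$. Likewise $\E\xi_j(y)^4\le C$. Hence
$\sum_j\xi_j(y)^4/(1+j)^2$ is almost surely finite, and $y\in\Y$. Writing a
superscript $L$ for a path stopped at the integer time $L\ge1$, we get
\[
\E\norm{y_\nu-y_\nu^L}_\Y^4+\E\norm{y-y^L}_\Y^4
\le\sum_{j\ge L}\frac C{(1+j)^2}\le\frac CL.
\]
For fixed $L$, locally uniform convergence gives $y_\nu^L\Rightarrow y^L$ in
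$\Y$. So for any bounded $1$-Lipschitz function $F$ on $\Y$ we have
$\limsup\abs{\E F(y_\nu)-\E F(y)}\le CL^{-1/4}$. Let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.W}]
The left side of~\eqref{spike} is $\bar w=m(\sigma-\ell\sqrt n)/\sqrt p$.
By~\eqref{m},
\[
w_\nu=\frac{\sigma}{\ell\sqrt n}\,\bar w,\qquad\text{and}\qquad
0<\frac{\ell\sqrt n}\sigma=1-\frac{\sqrt p}\sigma\cdot\frac{\bar w}m.
\]
If $w$ is finite, the last expression tends to $1$. If $w=\infty$, it is
eventually less than $1$, so that $w_\nu\ge\bar w$. In both cases $w_\nu\to w$.

By Lemma~\ref{l.walk} and Skorokhod's representation theorem for separable metric
spaces \citep[Theorem~6.7]{Billingsley}, we may realize the $y_\nu$ and $b$ on
one probability space so that $y_\nu\to\trb b$ in $\Y$ almost surely. The path
$y_\nu$ determines the $c_i$ through~\eqref{Delta} and does not involve $\ell$.
This therefore realizes the matrices for all spikes at once, in their natural
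coupling.

On the event of convergence, Theorem~\ref{t.conv} applies to every sequence of
spikes satisfying~\eqref{spike}. Since $m^2/\sqrt{np}=\sqrt m/\sigma$, formula
\eqref{eigs} gives
\[
\frac{m^2}{\sqrt{np}}\bigl(\lambda_k-\sigma^2\bigr)
=-\Lambda_{\nu,k-1}+\frac{\Lambda_{\nu,k-1}^2}{4\sigma\sqrt m}
\longrightarrow-\Lambda_{k-1}.
\]
This holds on a single event of probability one for all $k$ and all such
sequences, which implies the joint convergence in law.
\end{proof}

\subsection{The Gaussian case}

We use the classical degeneration of the Laguerre ensemble into the Hermite
ensemble.

\begin{proof}[Proof of Theorem~\ref{t.G}]
First fix $p$ and $\mu$, put $\ell=1+\mu\sqrt{p/n}$, and let $n\to\infty$. The
$p\times p$ matrix $W^\dag W$ has diagonal entries
$\ell c_1^2+c_2^2,\ c_3^2+c_4^2,\dots$ and off-diagonal entries
$c_{2j}c_{2j+1}$. The law of $c_{2j}$ is that of $\chi_{\beta(p-j)}/\sqrt\beta$,
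while $(c_{2j-1}^2-n)/\sqrt n\Rightarrow\sqrt{2/\beta}\,g_j$ by the central limit
theorem. Therefore
\[
(W^\dag W-n)/\sqrt n\Rightarrow G_p^\mu,
\]
jointly over finitely many $\mu$. Since $m\to p^{1/3}$, the rescaled eigenvalues
in Theorem~\ref{t.W} converge in law to those in Theorem~\ref{t.G}. The left side
of~\eqref{spike} equals $m(1-\mu)$ and tends to $p^{1/3}(1-\mu)$.

Now take finitely many indices $k$ and finitely many sequences $\{\mu_p\}$. For
each large $p$, choose $n=n(p)\ge p$ so large that all the spikes $\ell$ are
positive and both approximations hold to within $1/p$, the first in the Prokhorov
metric on joint laws. Theorem~\ref{t.W}, applied along $(n(p),p)$, gives the
result.
\end{proof}

\end{document}
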